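\documentclass[12pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\cw}{cw}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Twisted Coxeter-Toda systems]{B\"acklund-Darboux transformations for twisted Coxeter-Toda systems and the $Q$-systems of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple Lie group and $\sigma$ an automorphism of its Dynkin diagram. We attach a classical and a quantum Coxeter-Toda system to each pair of $\sigma$-twisted Coxeter elements, and prove that all these systems are related by generalized B\"acklund-Darboux transformations. The transformations are unique up to the discrete time evolution. As $(G,\sigma)$ varies, this evolution runs through the $Q$-systems of all affine types, so all of them are integrable, classically and after quantization. We show that the Hamiltonians exhaust the conserved quantities, and give one closed formula for them in all types and representations. Outside type $A_{2r}^{(2)}$ we identify their orbit sums with theta functions. We also determine when two affine Coxeter-Toda systems are equivalent.
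\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

This paper has two aims. The first is to extend the generalized B\"acklund-Darboux transformations of Gekhtman, Shapiro and Vainshtein \cite{GSV11} and Lin \cite{Lin24} to the twisted components of a simple Lie group and to the quantum level, and to prove that there are no others. The second is to find all conserved quantities of the classical and quantum $Q$-systems of every affine type.

A Coxeter-Toda system lives on the quotient $G^{u,v}/H$ of a double Bruhat cell by conjugation, where $u$ and $v$ are Coxeter elements. Its Hamiltonians are the restrictions of characters \cite{HKKR00}. For $GL_n$, it was shown in \cite{GSV11} that cluster mutations carry these systems into each other. Lin \cite[Theorems 4.3 and 4.4]{Lin24} proved the same for every simple group, using the amalgamated seeds of \cite{FG06,Wil15}, and computed the fundamental Hamiltonians of the classical groups. The conclusion of \cite{Lin24} raises three problems: to quantize the formulas, to treat affine Kac-Moody groups, and to handle the $Q$-systems of types $B_r^{(1)}$ and $C_r^{(1)}$, for which no link with factorization mappings was found.

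The $Q$-systems are recurrences for characters of Kirillov-Reshetikhin modules \cite{HKOTT02}. Outside type $A_{2r}^{(2)}$ they are sequences of cluster mutations \cite{Ked08,DFK09}, and so have quantizations \cite{DFK14}. Their integrability was proved in type $A$ in \cite{DFK10,GSV11}. Williams \cite{Wil15} identified them with factorization dynamics in the simply-laced types and the twisted types other than $A_{2r}^{(2)}$. Vichitkunakorn \cite{Vic18} treated $B_r^{(1)}$ by dimers. Di Francesco and Kedem \cite{DFK24} proved quantum integrability in all non-exceptional types by Macdonald-Koornwinder theory; there $B_r^{(1)}$, $C_r^{(1)}$ and $A_{2r}^{(2)}$ are described as lying outside factorization dynamics. To our knowledge, integrability was open for $F_4^{(1)}$ and $G_2^{(1)}$ even classically.

We show that the missing types appear when $G^{u,v}$ is replaced by $G^{u,v}\sigma\subset G\rtimes\langle\sigma\rangle$, where $\sigma$ is a diagram automorphism and $u,v$ are twisted Coxeter elements. Our results are as follows.

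\begin{enumerate}
\item For every $(G,\sigma)$, any two twisted Coxeter-Toda systems, classical or quantum, are related by a B\"acklund-Darboux transformation that preserves all Hamiltonians (Theorem \ref{4.2}). The case $\sigma=1$, $q=1$ is the main theorem of \cite{Lin24}.
\item This transformation is unique up to powers of the time evolution, among arbitrary sequences of mutations (Theorem \ref{5.4} and Corollary \ref{5.5}).
\item The $Q$-system of every affine type is the factorization dynamics of some pair $(G,\sigma)$ (Theorem \ref{4.3}). Its general classical solution satisfies linear recurrences at every node (Corollary \ref{5.2}).
\item The Laurent conserved quantities of any classical or quantum $Q$-system form a polynomial ring on the fundamental Hamiltonians. All Hamiltonians are given by one closed formula. Classically, they also generate all rational first integrals (Theorem \ref{5.1}).
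\item Outside type $A_{2r}^{(2)}$, the Weyl orbit sums of the Hamiltonians are theta functions, so the Hamiltonians are positive in every cluster. This also holds at the quantum level for all untwisted $Q$-systems (Theorem \ref{5.6}).
\item All Coxeter-Toda systems of a given affine Kac-Moody type are equivalent, except in type $A_r^{(1)}$, where there are exactly $r^2$ classes (Theorem \ref{4.4}).
\end{enumerate}

Several ingredients come from earlier work. Building the transformations from conjugations and refactorizations is the method of \cite{GSV11,Lin24}. Our quantum traces are expansions of Berenstein's group-like elements \cite{Ber96}. For $\sigma=1$, quantum Toda Hamiltonians are due to Etingof and Sevostyanov and were extended to pairs of orientations in \cite{GT21}, which also contains a leading-term argument similar to ours. Their cluster description for $\sigma=1$ is in \cite{SS18} for type $A$, and fits in the general framework of \cite{GS19}. Iterating a $Q$-system to produce binomial sums goes back to \cite{DFK08}. Linear recurrences for the character solutions were obtained by Lee \cite{Lee16}, apart from some exceptional nodes. In rank one, result (5) is a case of \cite{MQ23}, and our proof uses the dominance order of \cite{Qin24}. In type $A$, the fundamental Hamiltonians were shown to be cluster characters in \cite{Wil16}. The invariants we use in type $A_r^{(1)}$ are read off from the Newton polygons of \cite{FM16,BGM18}.

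\subsection{Outline of the paper}

Section \ref{S2} fixes notation and encodes twisted Coxeter words by points of a convex set. Section \ref{S3} describes the phase spaces, seeds and Hamiltonians through periodic paths of weights. Section \ref{S4} constructs the B\"acklund-Darboux transformations and relates them to the factorization mapping. Section \ref{S5} determines the conserved quantities, and then proves the uniqueness and positivity theorems.

\section{Preliminaries}\label{S2}

\subsection{Lie theoretic data}

Let $G$ be a simply connected simple complex Lie group with Cartan subgroup $H$, Weyl group $W$, weight lattice $P$ and set of nodes $I$. We write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, and $\phi_i:SL_2\to G$ for the root homomorphisms. Put $C_{ij}=\alpha_j(\alpha_i^\vee)$ and $(\alpha_i,\alpha_j)=d_iC_{ij}$, with coprime positive integers $d_i$. We write $[n]_+=\max(n,0)$.

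Fix a diagram automorphism $\sigma$ of order $\kappa$, lifted to $G$ by $\sigma\circ\phi_i=\phi_{\sigma i}$. Choose a connected subdiagram $J\subset I$ that meets each orbit once, and let $r=|J|$. For $j\in I$, let $\bar j\in J$ represent the orbit of $j$ and let $\kappa_j$ be its size. Root the tree $J$ at a node with orbit size $\kappa$, and write $a\to b$ for the edges directed away from the root. Inspection of the diagrams gives:
\begin{equation}\label{e2.1}
\text{if }a\to b,\text{ then }\kappa_b\mid\kappa_a,\text{ and }\sigma^nb\text{ is adjacent to }a\text{ if and only if }\kappa_b\mid n.
\end{equation}
Distinct non-adjacent nodes of $J$ have orthogonal orbits. The only orbit that contains an edge is the middle orbit for $(G,\kappa)=(A_{2r},2)$.

The fixed lattice $P^\sigma$ has basis $\varpi_a=\sum_{\bar j=a}\omega_j$, $a\in J$. Let $P^\sigma_+$ be its dominant part. The group $W^\sigma$ acts on $P^\sigma\otimes\R$ as an irreducible Weyl group, with a chamber spanned by the $\varpi_a$ \cite{Ste68}.

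We treat two cases at once: $q$ is an indeterminate, or $q=1$. Let $E_{i,\pm}$ be the Chevalley generators of $U_q(\mathfrak g)$, and let $E^{(m)}_{i,\pm}$ be their divided powers, taken to be zero for $m<0$. Put $q_i=q^{d_i}$. On a vector of weight $\nu$ in an integrable module we have \cite[3.1.9]{Lus93}
\begin{equation}\label{e2.2}
E_{i,+}^{(m)}E_{i,-}^{(m')}=\sum_{s\ge0}\qb{m-m'+\nu(\alpha_i^\vee)}{s}_{q_i}E_{i,-}^{(m'-s)}E_{i,+}^{(m-s)} .
\end{equation}
Here the $q$-binomials are the symmetric ones, defined for any integer upper entry.

For $\lambda\in P_+^\sigma$, let $\sigma$ act on the irreducible module $V(\lambda)$ so as to fix the highest weight vector. It then permutes the canonical basis. Hence
\[
\chi_{\lambda,\nu}=\tr(\sigma\mid V(\lambda)_\nu),\qquad\nu\in P^\sigma,
\]
is a nonnegative integer independent of $q$. The twining characters $\sum_\nu\chi_{\lambda,\nu}e^\nu$ form a basis of $\Z[P^\sigma]^{W^\sigma}$ that is unitriangular with respect to the orbit sums \cite{Jan73}.

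\subsection{Twisted Coxeter-Toda systems}

A \emph{$\sigma$-Coxeter element} is a product of $r$ simple reflections, one from each orbit \cite{Spr74}. For two such elements $u,v$, the group $H$ acts by conjugation on $G^{u,v}\sigma$. We regard the quotient $G^{u,v}\sigma/H$ birationally, through its field of invariant rational functions.

It carries the bracket induced by the standard Poisson-Lie structure, normalized as in \cite{Lin24}. Thus multiplication is a Poisson map, the bracket vanishes on $H$, and the subgroups
\begin{equation}\label{e2.3}
\phi_i\begin{pmatrix}t&\beta\\0&t^{-1}\end{pmatrix},\qquad\phi_i\begin{pmatrix}t&0\\\beta&t^{-1}\end{pmatrix}
\end{equation}
are Poisson, with $\{\beta,t\}=\frac{d_i}{2}\beta t$. The \emph{twisted Coxeter-Toda Hamiltonians} are the functions $\tr_{V(\lambda)}(g\sigma)$ for $\lambda\in P^\sigma_+$. The \emph{factorization mapping} sends $nb$ to $bn$, where $n$ is lower unipotent and $b\in B_+\sigma$.

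\subsection{$Q$-systems}

Let $a\in J$ and $k\in\Z$. For $j=\sigma^{-n}b$ with $b\in J$ and $0\le n<\kappa_b$, put
\[
k[a,j]=\lfloor(\kappa_ak+n)/\kappa_b\rfloor .
\]
Consider the recurrence
\begin{equation}\label{e2.4}
Q_{a,k+1}Q_{a,k-1}=Q_{a,k}^2+N_{a,k},\qquad N_{a,k}=\prod_{j\in I\setminus\{a\}}Q_{\bar j,\,k[a,j]}^{-C_{ja}} .
\end{equation}
A neighbouring orbit with $\kappa_b\le\kappa_a$ contributes a power of $Q_{b,\kappa_ak/\kappa_b}$ to $N_{a,k}$. A larger one contributes $\prod_{n=0}^{\kappa-1}Q_{b,\lfloor(k+n)/\kappa\rfloor}$. At the middle node of $A_{2r}$ we get $N_{r,k}=Q_{r-1,k}Q_{r,k}$.

Up to the usual rescaling of the variables, which changes the sign of $N_{a,k}$, these are the $Q$-systems of \cite{HKOTT02}. Every affine type occurs:
\[
\begin{array}{c|ccccc}
G\ \ (\kappa=1)&A_r,D_r,E_r&B_r&C_r&F_4&G_2\\\hline
Q\text{-system}&A_r^{(1)},D_r^{(1)},E_r^{(1)}&D_{r+1}^{(2)}&A_{2r-1}^{(2)}&E_6^{(2)}&D_4^{(3)}
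\end{array}
\]
\[
\begin{array}{c|ccccc}
(G,\kappa)&(A_{2r-1},2)&(D_{r+1},2)&(E_6,2)&(D_4,3)&(A_{2r},2)\\\hline
Q\text{-system}&B_r^{(1)}&C_r^{(1)}&F_4^{(1)}&G_2^{(1)}&A_{2r}^{(2)}
\end{array}
\]
The quantum $Q$-system is
\begin{equation}\label{e2.5}
Q_{a,k+1}=[Q_{a,k-1}^{-1}Q_{a,k}^2]+[Q_{a,k-1}^{-1}N_{a,k}].
\end{equation}
The brackets denote the normalized product of $q$-commuting elements, as in \cite{BZ05}, and the commutation relations are given in Section \ref{S3.2}. Outside type $A_{2r}^{(2)}$, this is the cluster quantization used in \cite{DFK14,DFK24}, up to normalization.

\subsection{Configurations}

Let $\mathcal P=\{p\in\R^J:0<p_b-p_a<\kappa_b\text{ whenever }a\to b\}$. A \emph{configuration} is a point $x=(p^-,p^+)$ of the convex set $\mathcal P\times\mathcal P$. For $a\in J$, $\epsilon=\pm$ and $n\in\Z$, it places the \emph{letter} $(\sigma^na,\epsilon)$ at the point $p_a^\epsilon+n$ of the real line.

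We call $x$ \emph{generic} if these points are distinct and none is an integer. Reading from left to right then gives a word $(i_l,\epsilon_l)_{l\in\Z}$ with $i_{l+2r}=\sigma i_l$, numbered so that the letters $1,\dots,2r$ lie in $(0,1)$. These letters form a double reduced word for a pair $(u,v)$ of $\sigma$-Coxeter elements, with the negative letters spelling $u$.

For $j=\sigma^nb$, define the \emph{label}
\[
\ell_j(s^-,s^+)=\Big\lfloor\frac{s^--n-p_b^-}{\kappa_b}\Big\rfloor-\Big\lfloor\frac{s^+-n-p_b^+}{\kappa_b}\Big\rfloor .
\]
It satisfies $\ell_{\sigma j}(s^-+1,s^++1)=\ell_j(s^-,s^+)$. The function $\ell_j(s,s)$ rises by one at each letter $(j,-)$ and drops by one at each letter $(j,+)$. Its values are $k_b$ and $k_b+1$, where $k_b=\lfloor(p_b^+-p_b^-)/\kappa_b\rfloor$. The set of \emph{faces} of $x$ is
\[
F(x)=\{(a,k_a),(a,k_a+1):a\in J\}.
\]
The \emph{wall} $(a,k)$ is the hyperplane $p_a^+-p_a^-=\kappa_ak$. Its positive direction is that of increasing $p_a^+-p_a^-$.

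\begin{lemma}\label{2.1}~
\begin{enumerate}
\item Every double reduced word of a pair of $\sigma$-Coxeter elements comes from a generic configuration.
\item If two letters of the same sign lie at the same point, then their simple roots are orthogonal.
\item If $j$ is adjacent to $a\in J$, then $\ell_j=k[a,j]$ near the point $(p_a^-+\kappa_ak,\,p_a^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Place the $2r$ letters in order in $(0,1)$. This prescribes each $p_a^\epsilon$ modulo $\kappa_a$. Choose representatives successively along the tree, so that the inequalities defining $\mathcal P$ hold.

(2) The letters lie in distinct orbits. If their nodes were adjacent, then \eqref{e2.1} would give an edge $a\to b$ with $p^\epsilon_b-p^\epsilon_a\in\kappa_b\Z$, which is excluded.

(3) Write $j=\sigma^{-n}b$ with $0\le n<\kappa_b$, and put $\theta^\pm=p_a^\pm-p_b^\pm$. The label in question is
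\[
\lfloor(\kappa_ak+n+\theta^-)/\kappa_b\rfloor-\lfloor(n+\theta^+)/\kappa_b\rfloor .
\]
If $a\to b$, then $n=0$, $\kappa_b\mid\kappa_a$ and $-\kappa_b<\theta^\pm<0$. If $b\to a$, then $\kappa_a$ divides $n$ and $\kappa_b$, and $0<\theta^\pm<\kappa_a$. If $b=a$, then $\theta^\pm=0$, $n=1$ and $\kappa_a=2$. In each case the label is $k[a,j]$, and neither argument of a floor is an integer.
\end{proof}

Along a generic path of configurations, the word changes by renumberings and by \emph{swaps} of two consecutive letters, together with their translates. When the wall $(a,k)$ is crossed positively, the pair $(a,+)(a,-)$ becomes $(a,-)(a,+)$. The label of $a$ is $k$ on both sides of this pair, and between the two letters it changes from $k-1$ to $k+1$. By Lemma \ref{2.1}(2), every other swap exchanges two letters whose Chevalley generators commute.

\section{Cluster structures on twisted Coxeter double Bruhat cells}\label{S3}

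\subsection{Weight paths}

Let $\mathbb V$ be the $2r$-dimensional space of rational arrays $\mu=(y_{a,k}(\mu))_{a\in J,k\in\Z}$ for which
\[
m_a(\mu)=y_{a,k+1}(\mu)-y_{a,k}(\mu)
\]
is independent of $k$. A generic $x$ turns $\mu$ into the step function $s\mapsto\sum_{j\in I}y_{\bar j,\ell_j(s,s)}(\mu)\,\alpha_j$. Let $\mu_l$ be its value between the letters $l$ and $l+1$. Then
\begin{equation}\label{e3.1}
\mu_{l+2r}=\sigma\mu_l,\qquad\mu_{l-1}-\mu_l=\epsilon_l\,(\partial_l\mu)\,\alpha_{i_l},
\end{equation}
where the \emph{step} $\partial_l\mu$ equals $m_a(\mu)$ for $a=\bar i_l$. Conversely, every sequence in $P\otimes\mathbb Q$ that satisfies \eqref{e3.1} for some steps arises from a unique $\mu$, as one sees from the coefficients of the $\alpha_j$.

Arrays with $m(\mu)=0$ give constant paths, and we identify them with $\sigma$-fixed rational weights. Define $c_{a,k}\in\mathbb V$ by
\[
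y_{b,l}(c_{a,k})=\delta_{ab}\,(l-k).
\]
Let $\Lambda\subset\mathbb V$ be the lattice of paths with integer steps and with all $\mu_l\in P$. With $\hat\mu_l=(\mu_{l-1}+\mu_l)/2$, put
\begin{equation}\label{e3.2}
\Omega(\mu,\nu)=\frac12\sum_{l=1}^{2r}\Big(\partial_l\mu\cdot(\alpha_{i_l},\hat\nu_l)-\partial_l\nu\cdot(\alpha_{i_l},\hat\mu_l)\Big).
\end{equation}

\begin{lemma}\label{3.1}
The lattice $\Lambda$ and the form $\Omega$ are independent of $x$, and $\Omega$ is nondegenerate. For a constant path $\lambda$ and any $\mu\in\mathbb V$,
\begin{equation}\label{e3.3}
\Omega(\mu,\lambda)=\sum_{a\in J}m_a(\mu)(\alpha_a,\lambda),\qquad
\Omega(c_{a,k},\mu)=\sum_{j\in I}(\alpha_a,\alpha_j)\,y_{\bar j,k[a,j]}(\mu).
\end{equation}
\end{lemma}

\begin{proof}
The summands of \eqref{e3.2} have period $2r$, so renumbering has no effect. A swap of the letters $l$ and $l+1$ replaces $\mu_l$ by $\mu_{l-1}+\mu_{l+1}-\mu_l$, and each letter keeps its step. At a wall this is the identity $y_{a,k+1}=2y_{a,k}-y_{a,k-1}$. So $\Lambda$ is unchanged, and \eqref{e3.2} changes by
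\[
-\tfrac12(\epsilon_l+\epsilon_{l+1})(\alpha_{i_l},\alpha_{i_{l+1}})(\partial_l\mu\,\partial_{l+1}\nu-\partial_l\nu\,\partial_{l+1}\mu).
\]
This vanishes by Lemma \ref{2.1}(2).

The first formula in \eqref{e3.3} is immediate. For the second, take $x$ just before the wall $(a,k)$, with colliding letters $l$ and $l+1$. The path $c_{a,k}$ equals $-\alpha_a$ between them, and vanishes away from this interval and its translates. Also $\mu_{l-1}=\mu_{l+1}$ and $\mu_l=\mu_{l+1}-m_a(\mu)\alpha_a$. Hence \eqref{e3.2} gives
\begin{equation}\label{e3.4}
\Omega(c_{a,k},\mu)=(\alpha_a,\mu_{l+1}),
\end{equation}
and Lemma \ref{2.1}(3) finishes the computation.

Finally, by the first formula in \eqref{e3.3}, an element of the kernel of $\Omega$ is a constant path. The same formula then shows that it is zero.
\end{proof}

\subsection{Seeds and Hamiltonians}\label{S3.2}

Define $\xi_{a,k}\in\mathbb V$ by $\Omega(\mu,\xi_{a,k})=d_a\,y_{a,k}(\mu)$ for all $\mu$. Then \eqref{e3.3} gives
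\begin{equation}\label{e3.5}
\xi_{a,k+1}-\xi_{a,k}=\varpi_a,\qquad c_{a,k}=-\sum_{j\in I}C_{ja}\,\xi_{\bar j,k[a,j]} .
\end{equation}
Let $M$ be the lattice spanned by the $\xi_{a,k}$. It consists of those $\mu$ with $\Omega(c_{a,k},\mu)\in d_a\Z$ for all $a,k$. So it contains $\Lambda$, by \eqref{e3.4}, and its constant paths form $P^\sigma$.

Let $\Bbbk=\C(q^{1/D})$ for a suitable $D$, or $\Bbbk=\C$ if $q=1$. Let $\cT$ be the quantum torus with basis $Z^\mu$, $\mu\in M$, and product
\[
Z^\mu Z^\nu=q^{\Omega(\mu,\nu)}Z^{\mu+\nu}.
\]
Let $\cF$ be its skew field of fractions, and let $\cF_\Lambda$ be the subfield generated by the $Z^\mu$ with $\mu\in\Lambda$. At $q=1$ we use the bracket $\{Z^\mu,Z^\nu\}=\Omega(\mu,\nu)Z^{\mu+\nu}$.

The basis of $\mathbb V$ dual to the coordinates $y_f$, $f\in F(x)$, is
\[
e_{a,k_a}=-c_{a,k_a+1},\qquad e_{a,k_a+1}=c_{a,k_a}.
\]
For a face $f=(a,k)$, write $d_f=d_a$. The \emph{seed of $x$} has cluster variables $Z^{\xi_f}$, $\mathcal X$-coordinates $Z^{e_f}$, and exchange matrix $B^x_{ff'}=\Omega(e_f,e_{f'})/d_f$, so that $e_{f'}=\sum_fB^x_{ff'}\xi_f$. If $\sigma=1$ and all $k_a=0$, then $B^x$ is the matrix $\left(\begin{smallmatrix}0&C\\-C&0\end{smallmatrix}\right)$ of \cite{Wil15,Lin24}.

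For $\lambda\in P_+^\sigma$, define
\begin{equation}\label{e3.6}
H^x_\lambda=\sum_{\mu\in\Lambda}\tr\Big(E_{i_1,\epsilon_1}^{(\partial_1\mu)}\cdots E_{i_{2r},\epsilon_{2r}}^{(\partial_{2r}\mu)}\,\sigma\ \Big|\ V(\lambda)_{\mu_0}\Big)Z^\mu\in\cT .
\end{equation}
The sum is finite. Its coefficients lie in $\Z[q^{\pm1}]$ and specialize at $q=1$, by Lusztig's integral form. Since $\sigma E_{i,\epsilon}=E_{\sigma i,\epsilon}\sigma$ and the trace is cyclic, renumbering the letters does not change $H_\lambda^x$.

\begin{proposition}\label{3.2}
Let $q=1$, and let $(u,v)$ be the pair read from a generic $x$. Then $\cF_\Lambda$ is the Poisson field of rational functions on $G^{u,v}\sigma/H$, and $H^x_\lambda=\tr_{V(\lambda)}(g\sigma)$.
\end{proposition}

\begin{proof}
Write $g=hg_1\cdots g_{2r}$ with $h\in H$. Here $g_l$ is the upper or lower element of \eqref{e2.3}, according to the sign $\epsilon_l$, with node $i_l$ and entries $t_l,\beta_l$. Put
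\begin{equation}\label{e3.7}
Z^\mu(g)=h^{\mu_0}\prod_{l=1}^{2r}t_l^{\hat\mu_l(\alpha_{i_l}^\vee)}\beta_l^{\partial_l\mu}.
\end{equation}
The block of $g_l$ from weight $\mu_l$ to weight $\mu_{l-1}$ is the $l$-th factor of \eqref{e3.7} times $E_{i_l,\epsilon_l}^{(\partial_l\mu)}$. This gives the formula for the trace.

Moving the diagonal parts of the $g_l$ into $h$ does not change \eqref{e3.7}. With all $t_l=1$, the parameters $(h,\beta_1,\dots,\beta_{2r})$ are coordinates on an open subset of $G^{u,v}$ \cite[Theorem 1.2]{FZ99}. Conjugation by $h'\in H$ multiplies the monomial $h^{\mu_0}\prod_l\beta_l^{\partial_l\mu}$ by $(h')^{\mu_0-\sigma^{-1}\mu_{2r}}$. So the invariant monomials are exactly those with $\mu\in\Lambda$, and they generate the field of invariants.

The product map is Poisson. Applying $\{\beta_l,t_l\}=\frac12d_{i_l}\beta_lt_l$ to \eqref{e3.7} gives the bracket \eqref{e3.2}.
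\end{proof}

For $q$ an indeterminate, we call the $H^x_\lambda$ the \emph{quantum} twisted Coxeter-Toda Hamiltonians.

\section{Generalized B\"acklund-Darboux transformations}\label{S4}

\subsection{The elementary transformations}

Let $c=c_{a,k}$. For $\mu\in M$ put $n=\Omega(c,\mu)/d_a$, and define
\begin{equation}\label{e4.1}
\rho_{a,k}(Z^\mu)=\sum_{s\ge0}\qb{n}{s}_{q_a}Z^{\mu+sc}.
\end{equation}
This equals $Z^\mu\prod_{s=1}^n(1+q_a^{2s-1}Z^c)$ if $n\ge0$, and $Z^\mu\prod_{s=1}^{-n}(1+q_a^{1-2s}Z^c)^{-1}$ if $n<0$. Thus $\rho_{a,k}$ is conjugation by a quantum dilogarithm of $Z^c$. It is an automorphism of $\cF$ that preserves $\cF_\Lambda$, and it is Poisson at $q=1$.

\begin{lemma}\label{4.1}
Let $x'$ be obtained from $x$ by one swap. If no wall is crossed, then $H^{x'}_\lambda=H^x_\lambda$. If the wall $(a,k)$ is crossed positively, then $\rho_{a,k}(H_\lambda^{x'})=H^x_\lambda$. In that case $\rho_{a,k}$ realizes the mutation of the seed of $x$ at the face $(a,k-1)$. At the middle node of $(A_{2r},2)$, this mutation is followed by a monomial change of variables.
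\end{lemma}

\begin{proof}
If no wall is crossed, the two swapped operators in \eqref{e3.6} commute.

At the wall, number the letters so that the colliding pair lies in $[1,2r]$. Let $h(\mu)$ and $h'(\mu)$ be the coefficients of $Z^\mu$ in $H_\lambda^x$ and $H_\lambda^{x'}$. Apply \eqref{e2.2} to the pair. By \eqref{e3.4}, the upper entry of the binomial is $n=\Omega(c,\mu)/d_a$. Lowering both steps of the pair by $s$ amounts to subtracting $sc$ from $\mu$, which does not change $n$. Hence
\[
h(\mu)=\sum_{s\ge0}\qb{n}{s}_{q_a}h'(\mu-sc),
\]
which says that $H_\lambda^x=\rho_{a,k}(H_\lambda^{x'})$.

Next, $\Omega(c,\xi_{b,l})=d_a\delta_{ab}(l-k)$. So $\rho_{a,k}$ fixes the cluster variables common to the two seeds, and
\begin{equation}\label{e4.2}
\rho_{a,k}(Z^{\xi_{a,k+1}})=Z^{2\xi_{a,k}-\xi_{a,k-1}}+Z^{2\xi_{a,k}-\xi_{a,k-1}+c}.
\end{equation}
Let $f=(a,k-1)$, so that $e_f=-c$. Away from the middle node of $(A_{2r},2)$, equation \eqref{e3.5} shows that the column $f$ of $B^x$ has the entry $2$ at $(a,k)$ and is nonpositive elsewhere. So \eqref{e4.2} is the exchange relation. The new basis is $e'_{a,k+1}=-e_f$ and $e'_{a,k}=e_{a,k}+2e_f$, with the other vectors unchanged. This is the mutation rule for $B^x$. At the middle node that entry is $1$, and \eqref{e4.2} is the mutated variable times the old variable $Z^{\xi_{a,k}}$, up to normalization.
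\end{proof}

Join two generic configurations $x$ and $x'$ by a generic path. If it crosses the walls $w_1,\dots,w_n$ in this order, put
\[
\rho_{x,x'}=\rho_{w_1}^{\pm1}\circ\cdots\circ\rho_{w_n}^{\pm1},
\]
with the signs of the crossings. We call $\rho_{x,x'}$ a \emph{generalized B\"acklund-Darboux transformation}.

\begin{theorem}\label{4.2}
Let $(u,v)$ and $(u',v')$ be any pairs of $\sigma$-Coxeter elements, read from configurations $x$ and $x'$. Then $\rho_{x,x'}$ is independent of the path, and
\[
\rho_{x,x'}(H^{x'}_\lambda)=H_\lambda^x\qquad\text{for all }\lambda\in P^\sigma_+ .
\]
It is a composition of classical or quantum cluster mutations, together with monomial changes of variables if $(G,\kappa)=(A_{2r},2)$. At $q=1$ it defines a birational Poisson map
\[
G^{u,v}\sigma/H\dashrightarrow G^{u',v'}\sigma/H
\]
that intertwines all Coxeter-Toda flows.
\end{theorem}

\begin{proof}
The configurations exist by Lemma \ref{2.1}(1). They can be joined because $\mathcal P\times\mathcal P$ is convex. By Lemma \ref{4.1} and Proposition \ref{3.2}, only path independence remains to be proved.

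Walls with the same node are parallel, and an intersection of codimension two lies on exactly two walls $(a,k)$ and $(b,l)$, with $a\ne b$. At a common point of these walls, $\ell_j(s,s)=l$ for every $j$ with $\bar j=b$. By Lemma \ref{2.1}(3), $k[a,j]=l$ whenever such a $j$ is adjacent to $a$. So $\Omega(c_{a,k},c_{b,l})=0$ by \eqref{e3.3}, and $\rho_{a,k}$ commutes with $\rho_{b,l}$. The claim follows because a convex set is simply connected.
\end{proof}

\subsection{The factorization mapping and $Q$-system evolution}

Fix a generic $x$, and write $H_\lambda=H_\lambda^x$. Define
\[
Q_{a,k}=\rho_{x,x'}(Z^{\xi_{a,k}})\quad\text{for any generic }x'\text{ with }(a,k)\in F(x').
\]
This is well defined: such $x'$ are the generic points of a convex slab, and every wall that meets the slab fixes $Z^{\xi_{a,k}}$. In particular $Q_f=Z^{\xi_f}$ for $f\in F(x)$.

Let $x_s=(p^-,p^++s)$, with $s$ added to each coordinate of $p^+$. Define
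\[
\eta(\mu)=\sum_{j\in I}\frac{\kappa}{\kappa_j}\,m_{\bar j}(\mu)\,\alpha_j,\qquad\gamma(\mu)=\mu-\eta(\mu).
\]
The configurations $x_\kappa$ and $x$ have the same word, and the labels of $x_\kappa$ at the node $j$ are larger by $\kappa/\kappa_j$. So the path of $\gamma\mu$ for $x_\kappa$ is the path of $\mu$ for $x$. Therefore $\gamma$ preserves $\Omega$ and $\Lambda$. It shifts the index $k$ of $c_{a,k}$ and of $\xi_{a,k}$ by $\kappa/\kappa_a$. The automorphism $Z^\mu\mapsto Z^{\gamma\mu}$, again denoted $\gamma$, sends $H_\lambda^x$ to $H_\lambda^{x_\kappa}$. The \emph{time evolution} is
\[
\tau=\rho_{x,x_\kappa}\circ\gamma .
\]

At $q=1$ we also define a Lax matrix. In the $(s^-,s^+)$-plane, draw a vertical line through each negative letter and a horizontal line through each positive letter. Give each cell the values $A_j=Q_{\bar j,\ell_j}$, $j\in I$. Crossing a line with node $i$ in the increasing direction changes only $A_i$, say to $A_i'$. Attach to this crossing the element
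\begin{equation}\label{e4.3}
\phi_i\begin{pmatrix}1&0\\[2pt]\dfrac{\prod_{j\ne i}A_j^{-C_{ji}}}{A_iA_i'}&1\end{pmatrix}\ \text{(vertical)},\qquad
\phi_i\begin{pmatrix}A_i/A_i'&1\\0&A_i'/A_i\end{pmatrix}\ \text{(horizontal)},
\end{equation}
and attach the inverse to the opposite crossing. The \emph{transport} along a path is the product of these elements from left to right. Let $L$ be the transport along the diagonal from $(0,0)$ to $(1,1)$, multiplied on the right by $\sigma$.

Let $\Delta_a$ be the diagonal matrix coefficient of the highest weight vector of $V(\omega_a)$. We regard $V(\omega_a)$ as a module over $G\rtimes\langle\sigma^{\kappa_a}\rangle$, with $\sigma^{\kappa_a}$ fixing that vector.

\begin{theorem}\label{4.3}~
\begin{enumerate}
\item The $Q_{a,k}$ solve the $Q$-system \eqref{e2.5}. Moreover $\tau(Q_{a,k})=Q_{a,k+\kappa/\kappa_a}$ and $\tau(H_\lambda)=H_\lambda$.
\item Let $q=1$. Then $L$ represents the point of $G^{u,v}\sigma/H$ with coordinates $Z^\mu$, and $\tau(L)$ is obtained from $L$ by applying the factorization mapping $\kappa$ times.
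\item Let $q=1$ and $\ell=\ell_a(0,0)$. Then $Q_{a,\ell+k}=Q_{a,\ell}\,\Delta_a(L^{\kappa_ak})$ for all $k\in\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{e3.5} and Lemma \ref{2.1}(3), equation \eqref{e4.2} becomes \eqref{e2.5} after we apply $\rho_{x,x'}$, for $x'$ just before the wall. The other claims follow from Theorem \ref{4.2} and $\gamma\rho_{a,k}\gamma^{-1}=\rho_{a,k+\kappa/\kappa_a}$.

(2) By \eqref{e3.7}, $Z^\mu(L)$ is a monomial $Z^{\mu'}$. Pairing the exponents in \eqref{e4.3} with $\nu\in\mathbb V$ gives
\[
\Omega(\nu,\mu')=\sum_{\epsilon_l=+}\partial_l\nu\cdot(\alpha_{i_l},\hat\mu_l)-\sum_{\epsilon_l=-}\partial_l\mu\cdot(\alpha_{i_l},\hat\nu_l).
\]
This differs from $\Omega(\nu,\mu)$ by $\frac12\sum_{l=1}^{2r}\big((\mu_{l-1},\nu_{l-1})-(\mu_l,\nu_l)\big)=0$. Hence $\mu'=\mu$.

Next we show that the transport depends only on the endpoints. It suffices to compare the two paths around a point where a vertical line with node $i$ meets a horizontal line with node $j$. Suppose $i\ne j$. The two unipotent parts commute, and moving the factor $(A_j/A_j')^{\alpha_j^\vee}$ past the lower one replaces $A_j$ by $A_j'$ in it, as required. Suppose $i=j$. By periodicity we may take the point to be that of Lemma \ref{2.1}(3). By \eqref{e2.4}, both products equal
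\[
\phi_a\begin{pmatrix}Q_{a,k+1}/Q_{a,k}&1\\N_{a,k}/Q_{a,k}^2&Q_{a,k-1}/Q_{a,k}\end{pmatrix}.
\]

Thus $L=nb$, where $n$ is the transport from $(0,0)$ to $(1,0)$. Here $n$ is lower unipotent and $b\in B_+\sigma$. By periodicity, $bn=n^{-1}Ln$ is the transport from $(1,0)$ to $(2,1)$, times $\sigma$. After $\kappa$ repetitions the base point is $(\kappa,0)$, so each label $\ell_j$ has grown by $\kappa/\kappa_j$. The result is $\tau(L)$.

(3) Let $n=\kappa_ak$. Then $L^n$ is the transport from $(0,0)$ to $(n,n)$, times $\sigma^n$. Compute it through the point $(n,0)$. The first leg is lower unipotent. The second is upper triangular, and its coefficient $\Delta_a$ telescopes to $A_a(n,0)/A_a(n,n)=Q_{a,\ell+k}/Q_{a,\ell}$.
\end{proof}

The proof of (2) also shows that, at $q=1$, each swap is a refactorization and each renumbering is a conjugation. So $\rho_{x,x'}$ is a B\"acklund-Darboux transformation in the sense of \cite{GSV11,Lin24}.

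\subsection{Affine Kac-Moody groups}

In this subsection only, $C$ is an affine Cartan matrix, $\sigma=1$, and $P$ is the lattice of level zero weights modulo the null root $\delta$. Extend a double reduced word of a pair $(u,v)$ of Coxeter elements periodically. Consider the lattice of periodic paths in $P$ that satisfy \eqref{e3.1} with integer steps. The steps at $(i,+)$ and $(i,-)$ may now differ. Over one period we have $\sum_l\epsilon_l(\partial_l\mu)\alpha_{i_l}=n\delta$ in the affine root lattice, and we call $n$ the \emph{winding number} of $\mu$.

Formula \eqref{e3.2} defines a quantum torus on this lattice. Let $V$ be a finite-dimensional integrable module over the quantum affine algebra, or over the loop algebra if $q=1$. Formula \eqref{e3.6} attaches to $V$ an element of this torus. Let $H_{V,n}$ be its part of winding number $n$. At $q=1$, the computation in Proposition \ref{3.2} identifies the $H_{V,n}$ with the coefficients of the loop parameter in $\tr_V(g)$. These coefficients supply the affine Coxeter-Toda Hamiltonians of \cite{Wil13}.

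Call two pairs \emph{equivalent} if some isomorphism of their fields of fractions matches all the $H_{V,n}$. In type $A_r^{(1)}$ with $r\ge2$, let $\cw(u)\in[1,r]$ be the number of $i\in\Z/(r+1)$ for which $s_i$ precedes $s_{i+1}$ in $u$.

\begin{theorem}\label{4.4}
In type $A_r^{(1)}$ with $r\ge2$, the pairs $(u,v)$ and $(u',v')$ are equivalent if and only if $\cw(u)=\cw(u')$ and $\cw(v)=\cw(v')$. In every other affine type, any two pairs are equivalent. Equivalent pairs are related by a composition of cluster transformations, which is Poisson at $q=1$.
\end{theorem}

\begin{proof}
Consider a swap of two letters that have opposite signs or orthogonal roots. Identify the lattices by $\mu_l\mapsto\mu_{l-1}+\mu_{l+1}-\mu_l$. This preserves the winding number, and it preserves $\Omega$ as in Lemma \ref{3.1}.

For a pair $(i,+)(i,-)$, let $c$ be the path that has step $1$ at both letters and vanishes outside the interval between them. It has winding number $0$, and \eqref{e3.2} gives
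\[
\Omega(c,\mu)/d_i=\partial_l\mu-\partial_{l+1}\mu+\mu_{l+1}(\alpha_i^\vee).
\]
This is the upper entry in \eqref{e2.2}. So the proof of Lemma \ref{4.1} applies to each $H_{V,n}$, and the map is the $\mathcal X$-mutation at the face between the two letters.

Swaps and renumberings allow us to rotate the words of $u$ and $v$ independently. On the orientation of the Dynkin graph, a rotation turns a source into a sink. Such moves connect all orientations of a tree. They also connect any two acyclic orientations of a cycle that have the same number of clockwise edges \cite{EE09}. This proves sufficiency.

For necessity in type $A_r^{(1)}$, take $V=\bigwedge^k\C^{r+1}$ with $1\le k\le r$. Its basis is indexed by the $k$-subsets $S$ of $\Z/(r+1)$. The generator $E_{i,+}$ replaces $i+1$ by $i$, and all $E_{i,\pm}^2$ vanish. So a term of $H_{V,1}$ has step $1$ at every positive letter and step $0$ at every negative letter.

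The site $i+1$ is emptied by $E_{i,+}$ and filled by $E_{i+1,+}$. Hence the product of the $E_{i,+}$ in the order of $v$ has a nonzero diagonal entry at $S$ exactly when $S=\{i+1:s_{i+1}\text{ precedes }s_i\}$. Therefore $H_{V,1}\ne0$ if and only if $k=r+1-\cw(v)$. In the same way, $H_{V,-1}\ne0$ if and only if $k=\cw(u)$. An isomorphism of fields preserves these conditions.
\end{proof}

\section{Conserved quantities of $Q$-systems}\label{S5}

We return to finite type and fix a generic $x$. After a small perturbation of $x$, the line $x_s$ meets the walls one at a time. For $s>0$ it crosses each wall $(a,k)$ with $k>k_a$ exactly once, positively.

\subsection{The algebra of conserved quantities}

\begin{theorem}\label{5.1}
The following hold for the $Q$-system of any affine type, classical or quantum.
\begin{enumerate}
\item The algebra $\cT^\tau$ of conserved Laurent polynomials has the basis $H_\lambda$, $\lambda\in P_+^\sigma$. It is the commutative polynomial ring $\Bbbk[H_{\varpi_a}:a\in J]$.
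\item We have
\begin{equation}\label{e5.1}
H_\lambda=\sum_{\nu\in P^\sigma}\chi_{\lambda,\nu}\sum_{\mathbf s}\ \prod_{a,k}\qb{\pi_{a,k}}{s_{a,k}}_{q_a}Z^{\nu+\sum_{a,k}s_{a,k}c_{a,k}} .
\end{equation}
Here $\mathbf s=(s_{a,k})_{a\in J,\,k>k_a}$ runs over the finitely supported arrays of nonnegative integers, and
\[
\pi_{a,k}=\nu(\alpha_a^\vee)-\sum_{j\in I}C_{aj}\sum_{l>k[a,j]}\big(l-k[a,j]\big)\,s_{\bar j,l}.
\]
Each monomial receives finitely many contributions.
\item At $q=1$ the $H_{\varpi_a}$ Poisson commute, so the system is Liouville integrable. The field of all rational first integrals is $\cF^\tau=\C(H_{\varpi_a}:a\in J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Grade $\cT$ by $m(\mu)\in\mathbb Q^J$, with the product order. We expand $\tau(Z^\mu)$ as a series using \eqref{e4.1}. Since $m(c_{a,k})$ is a unit vector,
\begin{equation}\label{e5.2}
\tau(Z^\mu)=Z^{\mu-\eta(\mu)}+\text{terms of larger degree}.
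\end{equation}

\emph{Step 1: the constant part.} Let $0\ne f\in\cT^\tau$, and let $m$ be a minimal degree occurring in $f$. By \eqref{e5.2}, the finite support of the degree $m$ part of $f$ is stable under translation by the corresponding $\eta$. So $\eta=0$, that is, $m=0$. Thus all degrees in $f$ are nonnegative, and the degree zero part $f_0$ is nonzero.

Hence $f\mapsto f_0$ is an injective algebra homomorphism from $\cT^\tau$ to $\Bbbk[P^\sigma]$. The target is commutative by \eqref{e3.3}, so $\cT^\tau$ is commutative. By \eqref{e3.6}, we have $(H_\lambda)_0=\sum_\nu\chi_{\lambda,\nu}Z^\nu$.

\emph{Step 2: recovering $f$ from $f_0$.} Define the height $h(\mu)=\sum_ay_{a,k_a+1}(\mu)$. For $k>k_a$ we have $h(c_{a,k})=k_a+1-k\le0$. Also $h(\eta(\mu))>0$ if $m(\mu)$ is nonnegative and nonzero. Since $\tau^N=\rho_{x,x_{N\kappa}}\gamma^N$, the heights of all terms of $\tau^N(Z^\mu)$ tend to $-\infty$ for such $\mu$. Therefore, coefficient by coefficient,
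\[
f=\tau^Nf=\lim_{N\to\infty}\tau^N(f_0).
\]

For $\nu\in P^\sigma$, compute $\tau^N(Z^\nu)=\rho_{x,x_{N\kappa}}(Z^\nu)$ by \eqref{e4.1}, starting from the last wall. The binomial at the wall $(a,k)$ has upper entry
\[
\frac1{d_a}\,\Omega\Big(c_{a,k},\ \nu+\sum_{(b,l)\text{ later}}s_{b,l}c_{b,l}\Big)
=\nu(\alpha_a^\vee)+\sum_{j\in I}C_{aj}\sum_{(\bar j,l)\text{ later}}\big(k[a,j]-l\big)s_{\bar j,l}.
\]
Let $j$ be equal or adjacent to $a$. At the moment of crossing, $k[a,j]$ is a current label of the orbit of $j$, by Lemma \ref{2.1}(3). So the later walls $(\bar j,l)$ have $l\ge k[a,j]$, and the others have $l\le k[a,j]$. Hence the upper entry is $\pi_{a,k}$.

This proves \eqref{e5.1}, and the same formula for any $f\in\cT^\tau$, with the coefficients of $f_0$ in place of $\chi_{\lambda,\nu}$. Given $\nu$, the exponent determines $\sum_k(k-k_a)s_{a,k}$ for each $a$. So only finitely many $\mathbf s$ contribute to it. This proves (2).

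\emph{Step 3: dominance.} Let $\nu$ have maximal height in the support of $f_0$, with coefficient $b\ne0$. Comparing degrees and heights in the formula of Step 2, we find that the coefficient of $Z^{\nu+sc_{a,k_a+1}}$ in $f$ is $b\qb{\nu(\alpha_a^\vee)}{s}_{q_a}$. If $\nu(\alpha_a^\vee)<0$, this is nonzero for every $s\ge0$, which is impossible for a Laurent polynomial. So $\nu$ is dominant, and we can subtract $bH_\nu$ from $f$.

There are only finitely many dominant weights below a given height, so this process terminates. Hence the $H_\lambda$ form a basis of $\cT^\tau$. The monomials $\prod_aH_{\varpi_a}^{\lambda(\alpha_a^\vee)}$ have the same highest terms, so they also form a basis. This proves (1).

\emph{Step 4: rational integrals.} The quantum Hamiltonians commute, so their classical limits Poisson commute. Now let $q=1$. Fix a linear form $\deg$ in the $m_a$ whose coefficients are positive and linearly independent over $\mathbb Q$. It defines a valuation on $\cF$. Each $f\ne0$ has an initial term $\init(f)\in\C(P^\sigma)Z^\mu$ for some $\mu$, and \eqref{e5.2} gives
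\begin{equation}\label{e5.3}
\init(\tau f)=Z^{-\eta(\mu)}\init(f).
\end{equation}
So nonzero invariants have valuation zero, and $\init$ embeds $\cF^\tau$ in $\C(P^\sigma)$. This field has transcendence degree $r$. Hence any $f\in\cF^\tau$ is algebraic over the fraction field of $\cT^\tau$, and $bf$ is integral over $\cT^\tau$ for some nonzero $b\in\cT^\tau$. Since $\cT$ is integrally closed, $bf\in\cT^\tau$. This proves (3).
\end{proof}

\begin{corollary}\label{5.2}
Let $q=1$. In every affine type and for every $a\in J$, the sequence $(Q_{a,k})_{k\in\Z}$ satisfies the linear recurrence with characteristic polynomial $\det\big(X-L^{\kappa_a}\mid V(\omega_a)\big)$. Its coefficients are polynomials in the $H_{\varpi_b}$.
\end{corollary}

\begin{proof}
Apply the Cayley-Hamilton theorem to Theorem \ref{4.3}(3). The coefficients are Laurent polynomials. They are conserved because $\tau(L)$ is conjugate to $L$, so Theorem \ref{5.1}(1) applies.
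\end{proof}

\begin{example}\label{5.3}
Let $(G,\kappa)=(D_4,3)$, with $J=\{1,2\}$, $\kappa_1=3$ and $\kappa_2=1$. The $G_2^{(1)}$ system has
\[
N_{1,k}=Q_{2,3k},\qquad N_{2,k}=Q_{1,\lfloor k/3\rfloor}Q_{1,\lfloor(k+1)/3\rfloor}Q_{1,\lfloor(k+2)/3\rfloor}.
\]
Take the word $(1,-)(1,+)(2,-)(2,+)$ with $k_1=k_2=0$. Put $t_a=Q_{a,1}/Q_{a,0}$, $c_1=Q_{2,0}/Q_{1,0}^2$ and $c_2=Q_{1,0}^3/Q_{2,0}^2$. At $q=1$, formula \eqref{e3.6} for the adjoint representation gives
\[
H_{\varpi_2}=t_2+\frac{t_1+1}{t_2}(1+c_2)+\frac{t_2^2+t_2}{t_1}(1+c_1)+\frac{t_1}{t_2^2}(1+c_2)^2+1+2c_2+c_1c_2 .
\]
For instance, one time step takes $(Q_{1,0},Q_{1,1},Q_{2,0},Q_{2,1})=(1,1,1,1)$ to $(1,6,5,13)$, and $H_{\varpi_2}=17$ at both points.
\end{example}

\subsection{Uniqueness of the B\"acklund-Darboux transformations}

\begin{theorem}\label{5.4}
Let $q=1$, and let $\phi$ be a Poisson automorphism of $\cF$ that fixes every $H_\lambda$. Suppose that $\phi(Q_f)$ and $\phi^{-1}(Q_f)$ lie in $\cT$ and have nonnegative coefficients, for all $f\in F(x)$. Then $\phi=\tau^n$ for some $n\in\Z$.
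\end{theorem}

\begin{proof}
We construct action-angle variables and show that $\phi$ is a translation in them.

\emph{Step 1: formal eigenfunctions.} Let $\widehat\cF$ be the completion of $\cF$ for the valuation $\deg$. Both $\tau$ and the bracket extend to it. By \eqref{e5.3}, on terms $Z^\mu$ of nonzero degree the operator $\tau-1$ acts to leading order as multiplication by $Z^{-\eta(\mu)}-1\ne0$. So any element of $\C(P^\sigma)$ can be corrected, degree by degree, to a unique invariant series. Thus $\init$ is an isomorphism from $K'=\widehat\cF^{\,\tau}$ onto $\C(P^\sigma)$. Let $z^\nu\in K'$ correspond to $Z^\nu$.

Let $K=\cF^\tau$. We have $H_\lambda=\sum_\nu\chi_{\lambda,\nu}z^\nu$. So, by Theorem \ref{5.1}(3), $K'$ is a Galois extension of $K$ with group $W^\sigma$. In particular $K'$ is Poisson commutative.

Since $\eta(\xi_{a,k})=-(\kappa/\kappa_a)\varpi_a$, the lattice $\Gamma=\eta(M)$ is spanned by the weights $(\kappa/\kappa_a)\varpi_a$. For $\theta\in\Gamma$, put
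\[
\mathcal E_\theta=\{f\in\widehat\cF:\tau f=z^{-\theta}f\}.
\]
The same correction procedure shows that $\mathcal E_\theta$ is a line over $K'$, spanned by a series with initial term $Z^\mu$, where $\eta(\mu)=\theta$. Every element of $\widehat\cF$ is then uniquely a convergent sum of components in the $\mathcal E_\theta$.

For $0\ne f\in\mathcal E_\theta$, the ratio $\{f,z^\nu\}/(fz^\nu)$ is invariant. Up to terms of positive valuation it equals the constant $\Omega(\mu,\nu)=(\theta,\nu)/\kappa$, so it equals this constant exactly. Therefore the $\mathcal E_\theta$ are precisely the joint eigenspaces of the derivations $z^{-\nu}\{\,\cdot\,,z^\nu\}$.

\emph{Step 2: the eigenfunctions are algebraic.} By Theorem \ref{4.3}(3), each $Q_f$ is killed by a nonzero polynomial in $\tau$ with coefficients in $K$, namely the characteristic polynomial of $L^\kappa$ on the relevant $V(\omega_a)$. So $Q_f$ has finitely many nonzero components. By Lagrange interpolation, each of them lies in the compositum $\cF'=K'\cF$. The initial components have $\theta=\eta(\xi_f)$, and these weights generate $\Gamma$. Hence $\mathcal E_\theta\subset\cF'$ for all $\theta\in\Gamma$.

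Since $K'\cap\cF=K$, the extension $\cF'/\cF$ is Galois with group $W^\sigma$, and $\cF'=K'\otimes_K\cF$. Both $\tau$ and $\phi$ extend $K'$-linearly to $\cF'$ and commute with $W^\sigma$. The extension of $\phi$ is Poisson, because derivations extend uniquely to algebraic extensions.

\emph{Step 3: the action of $\phi$.} By Step 1, $\phi$ preserves each line $\mathcal E_\theta$. It acts on it by a scalar $\psi_\theta\in K'^\times$, and $\psi_{\theta+\theta'}=\psi_\theta\psi_{\theta'}$. For $w\in W^\sigma$, the line $w\mathcal E_\theta$ has $\tau$-eigenvalue $z^{-w\theta}$. So $w\theta\in\Gamma$ by \eqref{e5.3}, and $\psi_{w\theta}=w(\psi_\theta)$.

For $\theta=\eta(\xi_f)$, the initial terms of $\phi^{\pm1}(Q_f)$ are $\init(\psi_\theta)^{\pm1}Z^{\xi_f}$. Both are Laurent polynomials with nonnegative coefficients, so $\psi_\theta$ is a monomial in $z$ with a positive coefficient. It follows that
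\[
\psi_\theta=\zeta(\theta)\,z^{-A\theta}\qquad(\theta\in\Gamma),
\]
for homomorphisms $\zeta:\Gamma\to\R_{>0}$ and $A:\Gamma\to P^\sigma$. Here $\zeta$ is $W^\sigma$-invariant and $A$ is $W^\sigma$-equivariant. The reflection representation of $W^\sigma$ is nontrivial and absolutely irreducible. Hence $\zeta=1$, and $A$ is a scalar $n$. If $a$ is the root of $J$, then $\varpi_a\in\Gamma$, so $n\in\Z$. Thus $\phi=\tau^n$ on every $\mathcal E_\theta$, hence on every $Q_f$, hence on $\cF$.
\end{proof}

\begin{corollary}\label{5.5}
Let $(G,\kappa)\ne(A_{2r},2)$. Let $\phi$ be the classical or quantum cluster transformation given by any sequence of mutations, followed by a relabelling, that leads from the seed of $x$ to the seed of $x'$. If $\phi(H_\lambda^{x'})=H^x_\lambda$ for all $\lambda$, then $\phi=\tau^n\circ\rho_{x,x'}$ for some $n\in\Z$.
\end{corollary}

\begin{proof}
At $q=1$, the map $\phi\circ\rho_{x,x'}^{-1}$ is a cluster automorphism. So it is Poisson, and both it and its inverse send cluster variables to Laurent polynomials with nonnegative coefficients \cite{GHKK18}. Theorem \ref{5.4} therefore applies. The quantum case follows by specialization, since quantum and classical seeds have the same exchange graph \cite[Theorem 6.1]{BZ05}.
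\end{proof}

\subsection{The Hamiltonians as theta functions}

Assume now that $(G,\kappa)\ne(A_{2r},2)$. Assume also that either $q=1$ or $G$ is simply laced; in the latter case $B^x$ is skew-symmetric. Write $\mu\le_x\nu$ if $y_f(\nu-\mu)\in\Z_{\ge0}$ for all $f\in F(x)$.

We use the cluster scattering diagram in $M\otimes\R$ with initial walls $\Omega(e_f,\cdot)=0$ and initial functions $1+Z^{-e_f}$. Its theta functions have the following properties, proved in \cite{GHKK18} and, in the quantum case, in \cite{DM21}.

\begin{enumerate}
\item[(T1)] For $\mu\in M$, the series $\vartheta^x_\mu$ is $Z^\mu$ plus terms with exponents $<_x\mu$. If it is a Laurent polynomial, then it is a Laurent polynomial with coefficients in $\Z_{\ge0}[q^{\pm1}]$ in every cluster.
\item[(T2)] (Mutation invariance.) Let $x'$ be obtained from $x$ by crossing the wall $(a,k)$ positively. Put $c=c_{a,k}$ and $\mu'=\mu+[-\Omega(c,\mu)/d_a]_+\,c$. Then $\vartheta_\mu^x$ and $\vartheta^{x'}_{\mu'}$ have finitely many terms on each coset of $\Z c$, and $\rho_{a,k}(\vartheta_{\mu'}^{x'})=\vartheta_\mu^x$, coset by coset.
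\item[(T3)] The $g$-vectors of any cluster span a chamber of the scattering diagram. The expansion of a function at a point of this chamber is its expansion in that cluster, with each cluster variable replaced by $Z$ raised to its $g$-vector.
\item[(T4)] For $\mu,\nu\in M$, the coefficient of $Z^\nu$ in the expansion of $\vartheta_\mu$ at a generic point close enough to $\nu$ is $\delta_{\mu\nu}$.
\end{enumerate}
Property (T4) holds because a broken line with final exponent $\nu$, traced back from such a point, meets none of the finitely many relevant walls.

For $\lambda\in P_+^\sigma$, let $\Theta^x_\lambda$ be the conserved quantity whose degree zero part is the orbit sum $\sum_{\nu\in W^\sigma\lambda}Z^\nu$. It is an integer combination of the $H^x_\nu$ with $\nu\le\lambda$, with coefficients independent of $x$. Conversely,
\[
H^x_\lambda=\sum_{\nu\in P_+^\sigma}\chi_{\lambda,\nu}\,\Theta^x_\nu .
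\]

\begin{theorem}\label{5.6}
Under these assumptions, $\Theta^x_\lambda=\vartheta^x_\lambda$ for all $\lambda\in P^\sigma_+$. In particular, $\Theta_\lambda^x$ and $H_\lambda^x$ are Laurent polynomials with coefficients in $\Z_{\ge0}[q^{\pm1}]$ in every cluster of the $Q$-system cluster algebra.
\end{theorem}

\begin{proof}
By \eqref{e3.6}, all exponents of $\Theta_\lambda^x$ are $\le_x\lambda$. By (T1), there is a unique formal expansion
\[
\Theta^x_\lambda=\sum_{\mu\le_x\lambda}b_\mu\vartheta^x_\mu .
\]
This holds for every generic $x$.

\emph{Step 1: the expansion is compatible with wall crossing.} Use the notation of (T2). By (T1) and (T2), the part of $\vartheta_\mu^x$ on the coset $\mu+\Z c$ is $\rho_{a,k}(Z^\mu)$ if $\Omega(c,\mu)\ge0$, and $Z^\mu$ otherwise. As $\mu$ runs over the coset, these parts form a basis of the Laurent polynomials on the coset that remain Laurent under $\rho_{a,k}^{-1}$.

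By Lemma \ref{4.1}, the part of $\Theta_\lambda^x$ on each coset is such a polynomial. By (T2), so is the part of each theta function. Only finitely many cosets lie between a given coset and that of $\lambda$. By induction on the cosets, $b_\mu$ therefore has finite support on each of them. So we may apply $\rho_{a,k}^{-1}$ term by term, and we get $\Theta_\lambda^{x'}=\sum_\mu b_\mu\vartheta_{\mu'}^{x'}$. The same argument works for a negative crossing.

\emph{Step 2: only dominant weights occur.} Let $b_\mu\ne0$. Carry $\mu$ along the line $x_s$, $s\in\R$, by the rule $\mu\mapsto\mu'$ and its inverse, and call the result $\mu(s)$. By Step 1, $\mu(s)\le_{x_s}\lambda$ for all generic $s$.

The number $Y_{a,k}=y_{a,k}(\mu(s))$ is constant as long as $(a,k)\in F(x_s)$. For $s$ just before the wall $(a,k)$, we have
\[
Y_{a,k+1}-2Y_{a,k}+Y_{a,k-1}=[-\Omega(c_{a,k},\mu(s))/d_a]_+\ge0 .
\]
So $k\mapsto Y_{a,k}$ is convex on $\Z$. It is bounded above by the coefficient of $\alpha_a$ in $\lambda$, and so it is constant. Therefore $\mu(s)=\mu$ for all $s$, and $\mu\in P^\sigma$. The same equation then gives $\mu(\alpha_a^\vee)\ge0$. Thus the expansion is a finite sum over dominant weights $\mu\le\lambda$.

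\emph{Step 3: the coefficients.} For $k>k_a$ we have $c_{a,k}<_x0$. So for $N\ge0$, the $g$-vectors of the cluster of $x_{N\kappa}$ are the $\xi_f$ with $f\in F(x_{N\kappa})$. By (T3), the expansion of $\Theta_\lambda^x$ in their chamber is $\rho_{x,x_{N\kappa}}^{-1}(\Theta^x_\lambda)=\gamma^N(\Theta_\lambda^x)$.

This chamber has the vectors $\xi_{a,k_a}+N(\kappa/\kappa_a)\varpi_a$ among its generators. So for any $\nu\in P_+^\sigma$ and large $N$, it contains generic points as close to $\nu$ as we please. By (T4), $b_\nu$ is the coefficient of $Z^\nu$ in $\gamma^N(\Theta_\lambda^x)$. Since $\gamma$ fixes constant paths, this is the coefficient of $Z^\nu$ in the orbit sum of $\lambda$. Hence $b_\nu=\delta_{\lambda\nu}$.

Positivity now follows from (T1) and $\chi_{\lambda,\nu}\ge0$.
\end{proof}

\section{Conclusion}

For each pair $(G,\sigma)$, the twisted Coxeter-Toda systems are different charts of one integrable system, both classically and after quantization. The transformations between the charts are unique up to time evolution. That evolution is a $Q$-system, every affine type occurs, and the Hamiltonians account for all of its conserved quantities.

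Three points are not settled here. First, formula \eqref{e5.1} involves cancellations. Theorem \ref{5.6} gives positivity, but not a hard-particle model like those found in \cite{DFK10,Lin24} for the classical groups. Second, Theorem \ref{5.6} does not cover type $A_{2r}^{(2)}$, where the recurrence is not a sequence of mutations, or the quantum systems with $G$ not simply laced. Third, Theorem \ref{4.4} treats affine Kac-Moody groups only with $\sigma=1$, and we have not considered indefinite types.

\begin{thebibliography}{HKOTT02}

\bibitem[Ber96]{Ber96} A. Berenstein, \emph{Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem[BGM18]{BGM18} M. Bershtein, P. Gavrylenko and A. Marshakov, \emph{Cluster Toda chains and Nekrasov functions}, arXiv:1804.10145.

\bibitem[BZ05]{BZ05} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).

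\bibitem[DFK08]{DFK08} P. Di Francesco and R. Kedem, \emph{Proof of the combinatorial Kirillov-Reshetikhin conjecture}, arXiv:0710.4415.

\bibitem[DFK09]{DFK09} P. Di Francesco and R. Kedem, \emph{$Q$-systems as cluster algebras II}, Lett. Math. Phys. 89 (2009).

\bibitem[DFK10]{DFK10} P. Di Francesco and R. Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. 293 (2010).

\bibitem[DFK14]{DFK14} P. Di Francesco and R. Kedem, \emph{Quantum cluster algebras and fusion products}, Int. Math. Res. Not. (2014).

\bibitem[DFK24]{DFK24} P. Di Francesco and R. Kedem, \emph{Macdonald duality and the proof of the quantum $Q$-system conjecture}, Selecta Math. 30 (2024), arXiv:2112.09798.

\bibitem[DM21]{DM21} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).

\bibitem[EE09]{EE09} H. Eriksson and K. Eriksson, \emph{Conjugacy of Coxeter elements}, Electron. J. Combin. 16 (2009).

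\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Cluster $\mathcal X$-varieties, amalgamation, and Poisson-Lie groups}, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[FM16]{FM16} V. Fock and A. Marshakov, \emph{Loop groups, clusters, dimers and integrable systems}, in Geometry and Quantization of Moduli Spaces, Birkh\"auser, 2016.

\bibitem[FZ99]{FZ99} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GHKK18]{GHKK18} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GS19]{GS19} A. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[GSV11]{GSV11} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Generalized B\"acklund-Darboux transformations for Coxeter-Toda flows from a cluster algebra perspective}, Acta Math. 206 (2011).

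\bibitem[GT21]{GT21} R. Gonin and A. Tsymbaliuk, \emph{On Sevostyanov's construction of quantum difference Toda lattices}, Int. Math. Res. Not. (2021), arXiv:1804.01063.

\bibitem[HKKR00]{HKKR00} T. Hoffmann, J. Kellendonk, N. Kutz and N. Reshetikhin, \emph{Factorization dynamics and Coxeter-Toda lattices}, Comm. Math. Phys. 212 (2000).

\bibitem[HKOTT02]{HKOTT02} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Z. Tsuboi, \emph{Paths, crystals and fermionic formulae}, in MathPhys Odyssey 2001, Birkh\"auser, 2002.

\bibitem[Jan73]{Jan73} J. C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften 67 (1973).

\bibitem[Ked08]{Ked08} R. Kedem, \emph{$Q$-systems as cluster algebras}, J. Phys. A 41 (2008).

\bibitem[Lee16]{Lee16} C.-h. Lee, \emph{Linear recurrence relations in $Q$-systems via lattice points in polyhedra}, arXiv:1602.02347.

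\bibitem[Lin24]{Lin24} M. S. Lin, \emph{Generalized B\"acklund-Darboux transformations for Coxeter-Toda systems on simple Lie groups}, arXiv:2410.17568.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[MQ23]{MQ23} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[Qin24]{Qin24} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).

\bibitem[Spr74]{Spr74} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem[SS18]{SS18} G. Schrader and A. Shapiro, \emph{On $b$-Whittaker functions}, arXiv:1806.00747.

\bibitem[Ste68]{Ste68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[Vic18]{Vic18} P. Vichitkunakorn, \emph{Conserved quantities of $Q$-systems from dimer integrable systems}, Electron. J. Combin. 25 (2018), arXiv:1704.08736.

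\bibitem[Wil13]{Wil13} H. Williams, \emph{Double Bruhat cells in Kac-Moody groups and integrable systems}, Lett. Math. Phys. 103 (2013).

\bibitem[Wil15]{Wil15} H. Williams, \emph{$Q$-systems, factorization dynamics, and the twist automorphism}, Int. Math. Res. Not. (2015), arXiv:1310.6624.

\bibitem[Wil16]{Wil16} H. Williams, \emph{Toda systems, cluster characters, and spectral networks}, Comm. Math. Phys. 348 (2016).

\end{thebibliography}

\end{document}
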